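\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\hh}{\widehat{h}_f}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Small points for regular automorphisms]{Manin--Mumford and Bogomolov theorems for regular automorphisms that are monomial at infinity}
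\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a regular polynomial automorphism of $\Aff^N$ over a number field. We assume that the leading terms of $f$ and $f^{-1}$ induce power maps at infinity; nothing is assumed about the other terms. We study the subvarieties, of any dimension, in which points of arbitrarily small canonical height are Zariski dense. If $\deg f\neq\deg f^{-1}$, in particular if $N$ is odd, we prove that every such subvariety is periodic. If $\deg f=\deg f^{-1}$, we prove that a non-periodic one forces an algebraic relation between $f$ and $f^{-1}$, and we characterize those that are non-degenerate at infinity. For these maps, this extends to all dimensions the conjecture of Dujardin and Favre, proved in the plane by Gauthier and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}
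Once a canonical height has been constructed, one wants to know where it is small. For the N\'eron--Tate height, the answer is given by the theorems of Raynaud \cite{Ra}, Ullmo \cite{Ul} and S.~Zhang \cite{Zh2}: a subvariety of an Abelian variety in which torsion points, or points of arbitrarily small height, are Zariski dense is a torsion translate of an Abelian subvariety.

In \cite{Ka}, Kawaguchi attached to a regular polynomial automorphism $f:\Aff^N\to\Aff^N$ over a number field a canonical height $\hh$. It is a sum of non-negative local Green functions, and it vanishes exactly at the periodic points. We call an irreducible subvariety $V\subseteq\Aff^N$ over $\Qbar$ {\em small} if
\[
 \{x\in V(\Qbar)\mid \hh(x)\le\varepsilon\}
\]
is Zariski dense in $V$ for every $\varepsilon>0$. For instance, $V$ is small if periodic points are dense in it. The dynamical Manin--Mumford and Bogomolov problems for $f$ ask for a description of the small subvarieties.

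Small subvarieties need not be periodic. If an involution of $\Aff^2$ conjugates $f$ to $f^{-1}$ and fixes a curve pointwise, then this curve contains infinitely many periodic points. Dujardin and Favre \cite{DF} conjectured that, up to iteration, there are no other examples in the plane, and Gauthier and Y.~Zhang \cite{GZ} have recently proved this. For the analogous problem for polarized endomorphisms, see for example \cite{GNY, DFR, GT}. In this paper, we treat automorphisms in every dimension and subvarieties of every dimension.

Let $d$ and $d_-$ be the degrees of $f$ and $f^{-1}$, and let $I_+$ and $I_-$ be their sets of indeterminacy in $\PP^N$. Regularity means that $I_+\cap I_-=\emptyset$. Then $f$ induces an endomorphism of $I_-$, and $f^{-1}$ induces one of $I_+$. We say that $f$ is {\em monomial at infinity} if these are semiconjugate to power maps, by finite morphisms given by forms $U_i^+$ and $U_j^-$ (Definition~\ref{def:mono}). This always holds for $N=2$. It holds for products of H\'enon maps of the same degree, for the regular iterates of shift-like maps, and for the coupled systems
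\[
 (x,y)\longmapsto (y,\,Ax+P(y)),\qquad x,y\in\Aff^m,
\]
where $A$ is an invertible diagonal matrix and $P_i(y)-y_i^d$ is an arbitrary polynomial of degree $<d$ in $y_1,\ldots,y_m$ (Example~\ref{ex:mono}).

\begin{Theorem}[cf. Theorem~\ref{thm:main}]\label{thm:A}
Let $f:\Aff^N\to\Aff^N$ be a regular polynomial automorphism over a number field that is monomial at infinity. Suppose that $d\neq d_-$, which is always the case when $N$ is odd. Then every small subvariety is periodic.
\end{Theorem}

When $d=d_-$, reversing symmetries have to be taken into account. An automorphism conjugates $f$ to $f^{-1}$ exactly when its graph is invariant under $f\times f^{-1}$, and its fixed locus is the intersection of the graph with the diagonal. This suggests the following construction. Given $V$, let $Y\subseteq\Aff^N$ be the smallest $f$-periodic subvariety containing $V$, and let $W\subseteq Y\times Y$ be the smallest $(f\times f^{-1})$-periodic subvariety containing $\{(x,x)\mid x\in V\}$. Both projections $W\to Y$ are dominant. So if $W\ne Y\times Y$, then $W$ is a non-trivial algebraic relation between the forward and the backward dynamics on $Y$. We say that $V$ is {\em non-degenerate at infinity} if its closure in $\PP^N$ has a point at infinity where none of the forms $U_i^+,U_j^-$ vanishes.

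\begin{Theorem}[cf. Theorem~\ref{thm:main}, Theorem~\ref{thm:mirror}]\label{thm:B}
Let $f$ be a regular polynomial automorphism over a number field that is monomial at infinity, with $d=d_-$. Let $V,Y,W$ be as above.
\begin{enumerate}
\item If $V$ is small, then either $V$ is periodic or $W\neq Y\times Y$.
\item Suppose that $V$ is non-degenerate at infinity. Then $V$ is small if and only if $\dim W=2\dim V$. In this case, $V$ is an irreducible component of $\{x\mid (x,x)\in W\}$.
\end{enumerate}
\end{Theorem}

For $N=2$, Theorem~\ref{thm:B}(1) is, over number fields, the non-density statement to which the Dujardin--Favre conjecture is reduced in \cite[\S2]{GZ}.

There is a unique integer $s$ with $0<s<N$ and $d^s=d_-^{N-s}$ (see \cite[\S2.3]{Sib} or Lemma~\ref{lem:periodic}). Applying Theorem~\ref{thm:A} to products of copies of $f$, we get a uniform statement.

\begin{Corollary}[cf. Corollary~\ref{cor:uniform}]\label{cor:C}
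In Theorem~\textup{\ref{thm:A}}, suppose that $\gcd(s,N)=1$. For every $D\ge1$, there are $\varepsilon>0$ and $B$ such that every hypersurface of degree at most $D$ contains at most $B$ algebraic points $x$ with $\hh(x)\le\varepsilon$.
\end{Corollary}

When $d=d_-$, the second alternative in Theorem~\ref{thm:B}(1) can be tested on multipliers.

\begin{Corollary}[cf. Corollary~\ref{cor:mult}]\label{cor:D}
In Theorem~\textup{\ref{thm:B}}, suppose that no iterate of $f$ has a fixed point at which a number and its inverse are both eigenvalues of the derivative. Then every subvariety with a Zariski dense set of periodic points is periodic.
\end{Corollary}

Two questions remain open here. We do not treat regular automorphisms that are not monomial at infinity. Also, for $d=d_-$ and $V$ degenerate at infinity, we obtain the dichotomy in Theorem~\ref{thm:B}(1), but not the equality $\dim W=2\dim V$.

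The general plan is due to Gauthier and Zhang \cite{GZ}: find a relation between forward and backward B\"ottcher coordinates, and algebraize it on a product. In the plane, the relation comes from the arithmetic Hodge index theorem on a curve and a rigidity theorem for slices of Julia sets, and any branch at infinity can be used. In higher dimension, we need other arguments. In \S\ref{sec:degree}, we prove a degree formula, valid for all regular automorphisms. It shows that a subvariety whose iterates have unbounded degree has a special divisor at infinity, which we call a wall. In \S\ref{sec:green}, we use the local estimates of \cite{Ka} to construct a family of adelic Green functions, depending on weights, for all of which a small subvariety has height zero. As in \cite{DFR, GT}, non-negativity of the local terms then gives information on the boundary and on the Monge--Amp\`ere measures. In \S\ref{sec:bottcher}, we vary the weights and deduce that the subvariety is a translate of a torus in B\"ottcher coordinates. In \S\ref{sec:algebra}, we algebraize by a dimension count. This is modeled on Xie's criterion \cite{Xie}, but takes place along a divisor and not at a point. The results above are proved in \S\ref{sec:small}.

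\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Regular automorphisms that are monomial at infinity}\label{sec:prelim}
Subvarieties are closed, irreducible and defined over $\Qbar\subset\CC$. We write $\overline V$ for the closure of $V\subseteq \Aff^N$ in $\PP^N$, and $H_\infty$ for the hyperplane at infinity. We denote by $K$ a number field over which the objects under discussion are defined.

Let $f$ be a regular polynomial automorphism of $\Aff^N$ of degree $d\ge2$. Let $f_+$ and $f_-$ be the homogeneous parts of $f$ and $f^{-1}$ of degrees $d$ and $d_-$. The zero set $C_\pm$ of $f_\pm$ is the cone over $I_\pm$, and $C_+\cap C_-=\{0\}$. Since $f^{-1}\circ f$ is linear, we have $f_+(\Aff^N)\subseteq C_-$. Hence every iterate of $f_+$ has zero set $C_+$, so that $f^n$ has degree $d^n$ and set of indeterminacy $I_+$. Moreover, $f$ maps $H_\infty\setminus I_+$ into $I_-$. The induced morphism $I_-\to I_-$ pulls $\mathcal O(1)$ back to $\mathcal O(d)$, so it is finite. The same holds for $f^{-1}$ with the signs exchanged.

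\begin{Definition}\label{def:mono}
We say that $f$ is {\em monomial at infinity} if there are finitely many forms $U_i^+$ of a common positive degree with no common zero on $I_-$, and finitely many forms $U^-_j$ of a common positive degree with no common zero on $I_+$, such that
\[
 U_i^+\circ f_+=(U_i^+)^d\quad\text{and}\quad U_j^-\circ f_-=(U_j^-)^{d_-}.
\]
\end{Definition}

The common zero set of the $U_i^\pm$ in $\Aff^N$ is then exactly $C_\pm$. It is enough to have the first identity on $C_-$ only, since we may replace $U_i^+$ by $U_i^+\circ f_+$; likewise for the second. Thus the condition concerns only the maps induced on $I_-$ and $I_+$. It is automatic when these are points, as for $N=2$. It passes to iterates, and to products of maps with the same pair $(d,d_-)$.

\begin{Example}\label{ex:mono}
Let $\delta\ge2$, let $P:\Aff^m\to\Aff^m$ satisfy $\deg(P_i(y)-y_i^\delta)<\delta$ for all $i$, and let $A$ be an invertible diagonal matrix. For $0<\nu<k$, we define an automorphism of $(\Aff^m)^k$ by
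\[
 g(z_1,\ldots,z_k)=(z_2,\ldots,z_k,\,Az_1+P(z_{k-\nu+1})).
\]
For $m=1$, these are the shift-like maps of \cite{BP}. The leading part of $g^\nu$ raises the coordinates of the last $\nu$ blocks to the power $\delta$, and its other components are zero. Up to non-zero constants, the leading part of $g^{-(k-\nu)}$ does the same with the first $k-\nu$ blocks. So $f=g^{\nu(k-\nu)}$ is regular and monomial at infinity, with $d=\delta^{k-\nu}$ and $d_-=\delta^\nu$. The forms $U_i^\pm$ are scalar multiples of the coordinates. Any composition of such maps $f$ with the same $(m,k,\nu)$ is again regular and monomial at infinity.
\end{Example}

We write $O_v(1)$ for a quantity whose absolute value is at most $C_v$, where the constants $C_v$ vanish for all but finitely many places $v$ of $K$. We use the following facts from \cite[Theorems~A and~B, \S5]{Ka}. For each $v$, there are functions $G_v^\pm\ge0$ on $\Aff^N(\overline{K_v})$ with
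\begin{equation}\label{eqn:green}
 G_v^+\circ f=d\,G_v^+,\quad G_v^-\circ f^{-1}=d_-G_v^-,\quad
 \max\{G_v^+,G_v^-\}=\log^+\Vert\cdot\Vert_v+O_v(1).
\end{equation}
The canonical height is $\hh=\sum_vn_v(G_v^++G_v^-)$, where the sum is over the places of a field of definition of the point, with the usual weights $n_v$. It vanishes exactly at the periodic points. By \eqref{eqn:green}, the Weil height satisfies $h\le\hh+O(1)$.

We also use S.~Zhang's inequalities \cite[Theorem~1.10]{Zh1}, in the following form. Let $\overline L$ be an ample line bundle with a semipositive adelic metric on a projective variety $X$ of dimension $r$, and suppose that $h_{\overline L}\geq0$. Then the essential minimum $\mu$ of $h_{\overline L}$ satisfies
\begin{equation}\label{eqn:zhang}
 \frac{\overline L^{\,r+1}}{(r+1)L^r}\le\mu\le\frac{\overline L^{\,r+1}}{L^r}.
\end{equation}

\begin{Lemma}\label{lem:northcott}
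If $V$ is small and the degrees of the $f^n(V)$, $n\in\ZZ$, are bounded, then $V$ is periodic.
\end{Lemma}

\begin{proof}
By \eqref{eqn:green}, every $f^n(V)$ is small. So the essential minimum of $h$ on $f^n(V)$ is bounded independently of $n$. By \eqref{eqn:zhang}, the closures of the $f^n(V)$ have bounded height. They have bounded degree and are defined over $K$, so they are finite in number, by Northcott's theorem applied to their Chow forms.
\end{proof}

The irreducible components of an intersection of periodic subvarieties are periodic. Hence, for any automorphism, every subvariety lies in a smallest periodic subvariety.

\section{Degrees of the iterates of a subvariety}\label{sec:degree}
In this section, $f$ is any regular polynomial automorphism. Let $V\subseteq\Aff^N$ be a subvariety of dimension $r\ge1$. A {\em model} of $V$ is a smooth projective variety with a birational morphism to $\overline V$. We always take a model on which the finitely many maps $f^n:V\to\PP^N$ under consideration are morphisms. A {\em boundary divisor} is a prime divisor $E$ on a model that is mapped into $H_\infty$. We identify it with its strict transforms. We write $f^n(E)\subseteq H_\infty$ for its image under $f^n$, and we set
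\[
 H_n=(f^n)^*H_\infty,\qquad w_n(E)=\ord_EH_n\ge1,\qquad A_k=d^{-k}H_k,\qquad B_k=d_-^{-k}H_{-k}.
\]
These divisors are effective and nef, and the sequences $(A_k)_{k\ge0}$ and $(B_k)_{k\ge0}$ decrease from $H_0$. If $f^n(E)\not\subseteq I_+$, then $w_{n+k}(E)=d^kw_n(E)$ for $k\geq0$. If $f^n(E)\not\subseteq I_-$, then $w_{n-k}(E)=d_-^kw_n(E)$ for $k\ge0$.

For $0\le j\le r$, the numbers $A_k^jB_l^{r-j}$ are non-increasing in $k$ and $l$. We denote their limit by $\gamma_j(V)$. Shifting the indices gives
\begin{equation}\label{eqn:gamma}
 \gamma_j(f(V))=\rho_j\gamma_j(V),\qquad\text{where }\rho_j=d^jd_-^{\,j-r}.
\end{equation}

\begin{Definition}
A boundary divisor $E$ is {\em admissible} if $f^k(E)\subseteq I_-$ and $f^{-l}(E)\subseteq I_+$ for some $k,l\ge1$. It is a {\em wall} if moreover
\[
 (f^k,f^{-l}):E\longrightarrow I_-\times I_+
\]
is generically finite onto its image.
\end{Definition}

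Since the maps induced on $I_\pm$ are finite, these conditions then hold for all larger $k$ and $l$. In particular, $V$ has a wall if and only if $f(V)$ has one.

\begin{Proposition}\label{prop:degree}
\begin{enumerate}
\item We have $\max_j\gamma_j(V)\le\deg V\le\sum_j\gamma_j(V)$.
\item If $V$ has no wall, then $\deg f^n(V)$ does not depend on $n\in\ZZ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The first inequality holds because $A_k,B_l\le H_0$. We fix $k\ge1$ and write $A=A_k$, $B=B_k$, $H=H_0$. The effective divisors $H-A$ and $H-B$ are supported over $I_+$ and $I_-$ respectively. So they are disjoint, and $(H-A)(H-B)=0$. Put $S_i=\sum_{j=0}^iA^jB^{i-j}$ and $S_{-1}=0$. Then $S_i=(A+B)S_{i-1}-ABS_{i-2}$ for $i\geq1$, and by induction $H^i=HS_{i-1}-ABS_{i-2}$. Subtracting, we get
\begin{equation}\label{eqn:degree}
 S_r-\deg V=(A+B-H)S_{r-1}=\sum_E\min\{\ord_EA,\ord_EB\}\,(S_{r-1}\cdot E).
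\end{equation}
The right-hand side is non-negative. Letting $k\to+\infty$ gives the second inequality.

(2) Suppose that $S_{r-1}\cdot E>0$. Then $(f^k,f^{-k})$ is generically finite on $E$. As $E$ is not a wall, we have $f^k(E)\not\subseteq I_-$ or $f^{-k}(E)\not\subseteq I_+$. In the first case, $w_0(E)=d_-^kw_k(E)$, so that $\ord_EA=(dd_-)^{-k}w_0(E)$. In the second case, the same holds for $B$. Thus the right-hand side of \eqref{eqn:degree} is at most
\[
 (dd_-)^{-k}HS_{r-1}\le r(dd_-)^{-k}\deg V .
\]
Hence $\deg V=\sum_j\gamma_j(V)$. Applying this to $f^n(V)$, we obtain
\[
 \deg f^n(V)=\sum_j\gamma_j(V)\rho_j^n\qquad(n\in\ZZ).
\]
The $\rho_j$ are distinct positive rational numbers. Given $j$, we take $R\in\ZZ[T]$ that vanishes at the $\rho_i$ with $i\ne j$ but not at $\rho_j$. Since degrees are integers, $\gamma_j(V)R(\rho_j)\rho_j^n$ is an integer for all $n\in\ZZ$. So $\gamma_j(V)=0$ or $\rho_j=1$.
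\end{proof}

\begin{Lemma}\label{lem:periodic}
Suppose that the degrees of the $f^n(V)$, $n\in\ZZ$, are bounded. Then there is exactly one index $s(V)$ with $\gamma_{s(V)}(V)>0$. It satisfies $d^{s(V)}=d_-^{\,r-s(V)}$, and
\[
 \dim(\overline V\cap I_-)<s(V),\qquad\dim(\overline V\cap I_+)<r-s(V).
\]
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:degree}(1) and \eqref{eqn:gamma}, some $\gamma_j(V)$ is positive, and any such $j$ has $\rho_j=1$. This gives the first assertions.

Let $T\subseteq\overline V\cap I_-$ be irreducible of dimension $t-1$. Let $E$ be a boundary divisor that maps onto a component of $\overline V\cap H_\infty$ containing $T$. This component is not contained in $I_+$. So $\ord_EA_k=w_0(E)\ge1$, and $f(E)$ is a subvariety of $I_-$ containing $f(T)$. It follows that $\dim f(E)\ge t-1$, and that $A_k|_E$ is numerically equivalent to $A_1|_E$ for all $k\ge1$. Since $H_0\le A_k+B_k$ and $H_0|_E$ is nef and big, we get
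\[
 A_k^t(A_k+B_k)^{r-t}\ge A_k^tH_0^{r-t}\ge A_1^{t-1}H_0^{r-t}\cdot E>0.
\]
Letting $k\to+\infty$ gives $s(V)\ge t$. The bound for $I_+$ is symmetric.
\end{proof}

We put $s=s(\Aff^N)$. Then $d^s=d_-^{N-s}$, so $d=d_-$ if and only if $N=2s$. We take positive integers $a,b$ with $d^a=d_-^b$, and we set
\begin{equation}\label{eqn:F}
 q=d^a=d_-^b,\qquad F=f^a\times f^{-b}:\Aff^{2N}\to\Aff^{2N}.
\end{equation}
We are free to replace $(a,b)$ by a multiple, which does not change the set of $F$-periodic subvarieties.

\begin{Proposition}\label{prop:product}
Suppose that $d\ne d_-$. Let $Y$ be an $f$-periodic subvariety of positive dimension, and let $W\subseteq Y\times Y$ be an $F$-periodic subvariety that dominates both factors. Then $W=Y\times Y$.
\end{Proposition}

\begin{proof}
We may assume that $F(W)=W$. Put $n=\dim W$, $n_0=\dim Y$ and $\lambda=\log d_-/\log d\neq1$. On models of $W$, let $A_k,B_k$ be the divisors pulled back from the first factor, and $A'_k,B'_k$ those from the second. For $i+j+i'+j'=n$, let $c(i,j,i',j')$ be the limit of $A_{k_1}^iB_{k_2}^j(A'_{k_3})^{i'}(B'_{k_4})^{j'}$ as all the $k_\nu$ tend to infinity. Up to shifts of the indices, $F^*$ multiplies the four divisors by $q$, $q^{-\lambda}$, $q^{-1/\lambda}$ and $q$. So if $c(i,j,i',j')>0$, then $i+j'=\lambda j+i'/\lambda$, that is,
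\begin{equation}\label{eqn:balance}
 n=(1+\lambda)j+(1+\lambda^{-1})i'.
\end{equation}

Let $\mathcal J$ and $\mathcal I$ be the sets of values of $j$ and of $i'$ that occur with $c(i,j,i',j')>0$. We have $j\in\mathcal J$ if and only if
\[
 b_j:=\lim_{k\to+\infty}B_k^j(A_k+A'_k+B'_k)^{n-j}>0 .
\]
The Khovanskii--Teissier inequalities \cite[\S1.6]{La} give $b_{j_1}^{j_2-j_0}\ge b_{j_0}^{j_2-j_1}b_{j_2}^{j_1-j_0}$ for $j_0<j_1<j_2$. Thus $\mathcal J$ consists of consecutive integers, and so does $\mathcal I$ for the same reason. By \eqref{eqn:balance}, an affine map of slope $-\lambda\ne-1$ sends $\mathcal J$ onto $\mathcal I$. Hence each of these sets has at most one element.

Since $W$ dominates the first factor, we have
\[
 (A_k+B_k)^{n_0}(A'_k+B'_k)^{n-n_0}\ge A_0^{n_0}(A'_0)^{n-n_0}>0.
\]
By the projection formula, $A_k^iB_k^{n_0-i}(A'_k+B'_k)^{n-n_0}$ is the product of $A_k^iB_k^{n_0-i}$, computed on $Y$, and an intersection number on the generic fiber, which is bounded in $k$. By Lemma~\ref{lem:periodic}, it tends to $0$ unless $i=s(Y)$. Therefore $\mathcal J=\{n_0-s(Y)\}$. In the same way, $\mathcal I=\{s(Y)\}$. As $s(Y)=\lambda(n_0-s(Y))$, Eqn.~\eqref{eqn:balance} gives $n=2n_0$.
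\end{proof}

\section{Weighted Green functions}\label{sec:green}
From now on, $f$ is monomial at infinity. In \S\S\ref{sec:green}--\ref{sec:algebra}, we fix a subvariety $V$ of dimension $r\ge1$ and an admissible boundary divisor $E$. Let $q$ and $F$ be as in \eqref{eqn:F}, and let $\Delta:\Aff^N\to\Aff^{2N}$ be the diagonal embedding.

There are $\theta_\pm>0$ with $w_{ak}(E)=q^k\theta_+$ and $w_{-bk}(E)=q^k\theta_-$ for all large $k$. We fix $k$ so large that $f^{ak}(E)\subseteq I_-$, that $f^{-bk}(E)\subseteq I_+$, and that the integers $\omega_\pm=q^k\theta_\pm$ satisfy $\omega_\pm\ge\theta_\mp$. We set
\[
 \varphi_n=F^{k+n}\circ\Delta:V\longrightarrow\Aff^{2N}\qquad(n\ge0).
\]
Let $(x,y)$ be the coordinates on $\Aff^N\times\Aff^N$. We grade $\Qbar[x,y]$ by giving weight $\omega_+$ to each $x_i$ and weight $\omega_-$ to each $y_i$, and $\deg$ refers to this grading. Then $\deg(P\circ F)\le q\deg P$.

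We call $U_i^+$ {\em dominant} if it does not vanish identically on $f^{ak}(E)$, and $U_j^-$ dominant if it does not vanish identically on $f^{-bk}(E)$. There are dominant forms of both signs. Raising the dominant $U_i^+(x)$ and $U^-_j(y)$ to suitable powers, we get homogeneous polynomials $u_1,\ldots,u_p$ of a common degree $e$. Let $J_+$ be the set of indices coming from the $U_i^+$, and $J_-$ its complement. Definition~\ref{def:mono} gives
\begin{equation}\label{eqn:u}
 u_i\circ F=u_i^q+R_i,\qquad\deg R_i\le qe-1 .
\end{equation}
For all $n\ge0$ and $P\in\Qbar[x,y]$, we have
\begin{equation}\label{eqn:ord}
 \ord_E(P\circ\varphi_n)\ge-q^n\deg P,\qquad\ord_E(u_i\circ\varphi_n)=-q^ne.
\end{equation}
We write $\bar u:E\dashrightarrow\PP^{p-1}$ for the restriction of $(u_1\circ\varphi_0:\cdots:u_p\circ\varphi_0)$ to $E$. We say that $E$ is {\em toric} if $\bar u$ is generically finite onto its image.

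\begin{Lemma}\label{lem:toric}
\begin{enumerate}
\item If $E$ is a wall, then the composition of $\bar u$ with the projection to $\PP^{\#J_+-1}\times\PP^{\#J_--1}$ is generically finite onto its image. In particular, $E$ is toric.
\item If $V$ is non-degenerate at infinity, then it has a toric admissible boundary divisor for which all the forms $U_i^\pm$ are dominant and $\omega_+=\omega_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The $U_i^\pm$ define finite morphisms on $I_\mp$. The non-dominant forms vanish on the images of $E$, and power maps are finite.

(2) We take $E$ mapping onto a component of $\overline V\cap H_\infty$ on which no $U_i^\pm$ vanishes identically. This component lies in neither $I_+$ nor $I_-$. So $E$ is admissible with $\theta_\pm=w_0(E)$, and all the forms are dominant. The $u_i\circ\Delta$ are forms of the same ordinary degree without common zero on $H_\infty$, so they define a finite morphism on $H_\infty$. By \eqref{eqn:u}, $\bar u$ is this morphism followed by the $q^k$-th power map.
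\end{proof}

For a place $v$, we set
\[
 \ell_v(x,y)=\max\left\{\frac{\log^+\Vert x\Vert_v}{\omega_+},\frac{\log^+\Vert y\Vert_v}{\omega_-}\right\},\qquad
 G_v=\max\left\{\frac{G_v^+}{\theta_+},\frac{G_v^-}{\theta_-}\right\}.
\]
It follows from \eqref{eqn:green} and $\omega_\pm\ge\theta_\mp$ that
\begin{equation}\label{eqn:ell}
 \ell_v\circ\varphi_n=q^nG_v+O_v(1)\quad\text{on $V(\overline{K_v})$, uniformly in $n\ge0$.}
\end{equation}
We put $\kappa=1-1/(qe)$. For a vector $t=(t_1,\ldots,t_p)$ of rational numbers in $(0,1]$, we define
\[
 g_v^t=\max\left\{\kappa\ell_v,\ \frac{t_1}{e}\log|u_1|_v,\ \ldots,\ \frac{t_p}{e}\log|u_p|_v\right\}.
\]
The first term is there to absorb the errors $R_i$.

\begin{Lemma}\label{lem:converge}
There are functions $G_v^t$ on $V(\overline{K_v})$ such that $0\le G^t_v\le G_v$ and $g_v^t\circ\varphi_n=q^nG_v^t+O_v(1)$, uniformly in $n\ge0$.
\end{Lemma}

\begin{proof}
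By \eqref{eqn:u}, we have $\frac{t_i}{e}\log|R_i|_v\le q\kappa\ell_v+O_v(1)$, and hence
\[
 \max\left\{q\kappa\ell_v,\frac{t_i}{e}\log|u_i\circ F|_v\right\}
 =q\max\left\{\kappa\ell_v,\frac{t_i}{e}\log|u_i|_v\right\}+O_v(1).
\]
By \eqref{eqn:ell}, we have $\ell_v\circ\varphi_{n+1}=q\,\ell_v\circ\varphi_n+O_v(1)$. Thus $g_v^t\circ\varphi_{n+1}=q\,g_v^t\circ\varphi_n+O_v(1)$, uniformly in $n$, and a telescoping sum gives $G_v^t$. The inequalities follow from $0\le g_v^t\le\ell_v+O_v(1)$.
\end{proof}

We drop the suffix $v$ for the place given by $\Qbar\subset\CC$. We put
\[
 \Lambda=\left\{m\in\ZZ^p\ \middle|\ \textstyle\sum_im_i=0,\ \text{and $\bar u^m=\prod_i\bar u_i^{m_i}$ is constant on $E$}\right\}.
\]

\begin{Proposition}\label{prop:zero}
Suppose that $V$ is small.
\begin{enumerate}
\item For every $t$, the measure $(dd^cG^t)^r$ on the smooth locus of $V(\CC)$ gives no mass to $\{G^t>0\}$.
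\item If $E$ is toric, then $\bar u^m$ is a root of unity for every $m\in\Lambda$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) For a sufficiently divisible integer $M$, we have $Mg_v^t=\log\max_j|P_j|_v$. Here $P_0=1$, and $P_1,\ldots,P_\nu$ are positive powers of the coordinates and of the $u_i$. The morphism $(P_j\circ\varphi_0)_{j\ge1}:V\to\Aff^\nu$ is finite. Let $X$ be the normalization, in the function field of $V$, of the closure of its image in $\PP^\nu$. Let $\Pi_0:X\to\PP^\nu$ be the resulting finite morphism, and put $L=\Pi_0^*\mathcal O(1)$. The constant $P_0$ is a section $\mathbf 1$ of $L$. The complement of its divisor $D$ is the normalization of $V$.

By Lemma~\ref{lem:converge}, the function $\max_j|P_j\circ\varphi_n|/\max_j|P_j\circ\varphi_0|^{q^n}$ is bounded above and away from $0$ on $V(\CC)$. As $X$ is normal, the $P_j\circ\varphi_n$ are sections of $L^{\otimes q^n}$ without common zero. They define a morphism $\Pi_n:X\to\PP^\nu$. We pull back the standard adelic metric of $\mathcal O(1)$ by $\Pi_n$ and take its $q^n$-th root. This is a semipositive metric on $L$ for which all subvarieties have non-negative height. By Lemma~\ref{lem:converge}, these metrics converge uniformly at every place, and do not depend on $n$ at almost all places. So the limit $\overline L$ is a semipositive adelic line bundle for which all subvarieties have non-negative height, and $-\log\Vert\mathbf 1\Vert_v=MG_v^t$.

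On $X\setminus D$, the height $h_{\overline L}=M\sum_vn_vG_v^t$ is at most a constant multiple of $\hh$. Since $V$ is small, Eqn.~\eqref{eqn:zhang} gives $\overline L^{\,r+1}=0$. The induction formula of Chambert-Loir and Thuillier \cite[Th\'eor\`eme~1.4]{CLT} now reads
\begin{equation}\label{eqn:induction}
 0=\overline L^{\,r+1}=(\overline L|_D)^r+M\sum_vn_v\int G_v^t\,c_1(\overline L)_v^r .
\end{equation}
All the terms are non-negative, so they all vanish. This proves (1).

(2) We take $t=(1,\ldots,1)$. By \eqref{eqn:ord} and $\kappa<1$, the sections $P_j\circ\varphi_n$ that do not vanish on $E$ are exactly the $(u_i\circ\varphi_n)^{M/e}$. So $\Pi_0|_E$ is $\bar u$ followed by the $(M/e)$-th power map and a linear embedding. Since $E$ is toric, it is birational to a component $E'$ of $D$. By \eqref{eqn:u}, the morphism $\Pi_n|_{E'}$ is $\Pi_0|_{E'}$ followed by the $q^n$-th power map. Hence $h_{\overline L}=(M/e)\,h\circ\bar u$ on a dense open subset of $E'$.

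By \eqref{eqn:induction} and \eqref{eqn:zhang}, the essential minimum of $h_{\overline L}$ on $E'$ is zero. Thus the image of $\bar u$ contains points of arbitrarily small height with non-zero coordinates. Evaluating at these points, we see that the constant $\bar u^m$ has height zero. By Kronecker's theorem, it is a root of unity.
\end{proof}

\section{B\"ottcher coordinates on small subvarieties}\label{sec:bottcher}
We keep the notation of \S\ref{sec:green}. In this section, we show that the multiplicative relations that hold on $E$ hold on $V$ to very high order.

\begin{Theorem}\label{thm:relation}
Suppose that $V$ is small and $E$ is toric. Then $\Lambda$ has rank $p-r$, and it has a subgroup $\Lambda'$ of finite index such that every $m\in\Lambda'$ satisfies
\begin{equation}\label{eqn:relation}
 \ord_E(u^m\circ\varphi_n-1)\ge q^n\qquad\text{for all $n\ge0$.}
\end{equation}
\end{Theorem}

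We need two lemmas. Let $\Omega$ be a small ball in a model of $V$, centered at a general point of $E(\CC)$, and let $\tau$ be an equation of $E$ in $\Omega$. We regard $\Omega\setminus E$ as an open subset of the smooth locus of $V(\CC)$, and we shrink $\Omega$ when necessary. The first lemma is the usual construction of B\"ottcher coordinates (cf. \cite{HO}).

\begin{Lemma}\label{lem:bottcher}
There are meromorphic functions $\Phi_1,\ldots,\Phi_p$ on $\Omega$ such that the $\tau^e\Phi_i$ are holomorphic units,
\begin{equation}\label{eqn:bottcher}
 u_i\circ\varphi_n=\Phi_i^{q^n}\bigl(1+O(\tau^{q^n})\bigr)\qquad(n\ge0),
\end{equation}
and $G^t=\max\{\kappa G,\frac{t_1}{e}\log|\Phi_1|,\ldots,\frac{t_p}{e}\log|\Phi_p|\}$ on $\Omega\setminus E$ for all $t$. Moreover, $G\le-\log|\tau|+C$ there, for some constant $C$.
\end{Lemma}

\begin{proof}
The bound for $G$ follows from \eqref{eqn:ord} and \eqref{eqn:ell} with $n=0$. We fix $i$. The functions $v_n=\tau^{eq^n}u_i\circ\varphi_n$ are holomorphic on $\Omega$, and $|v_0|\ge2c$ for some $c>0$. By \eqref{eqn:u}, \eqref{eqn:ell} and the bound for $G$, there is a constant $C_1$ with
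\[
 |v_{n+1}-v_n^q|\le(C_1|\tau|)^{q^n}\qquad(n\ge0).
\]
We shrink $\Omega$ so that $C_1|\tau|\le c^q/2$. By induction, $|v_n|\ge2c^{q^n}$ for all $n$. Then $\eta_n=v_{n+1}/v_n^q-1$ satisfies $|\eta_n|\le(C_1c^{-q}|\tau|)^{q^n}\le2^{-q^n}$. We set
\[
 \Phi_i=(u_i\circ\varphi_0)\prod_{n\ge0}(1+\eta_n)^{1/q^{n+1}} .
\]
This satisfies \eqref{eqn:bottcher}, and $q^{-n}\log|u_i\circ\varphi_n|$ tends to $\log|\Phi_i|$. The formula for $G^t$ follows.
\end{proof}

Locally on $\Omega\setminus E$, we put $z_i=\log\Phi_i$ and $z=(z_1,\ldots,z_p)$. Each form $dz_i$ has a logarithmic pole along $E$ with residue $-e$, and $dz_i-dz_1$ restricts to $d\log(\bar u_i/\bar u_1)$ on $E$. So if $E$ is toric, then $z$ is an immersion, after shrinking $\Omega$. Since $\kappa<1$, we may also assume that
\begin{equation}\label{eqn:dominate}
 \min_i\frac{\re z_i}{e}>\kappa(-\log|\tau|+C)\ge\kappa G\quad\text{on $\Omega\setminus E$.}
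\end{equation}

\begin{Lemma}\label{lem:radial}
Suppose that $V$ is small and $E$ is toric. For every $o\in\Omega\setminus E$, the real vector $\re z(o)$ lies in the image of $dz_o:T_oV\to\CC^p$.
\end{Lemma}

\begin{proof}
We write $\re z(o)=(\xi_1,\ldots,\xi_p)$, so that all $\xi_i>0$. Suppose that the assertion fails. Then the forms $dz_i/\xi_i-dz_1/\xi_1$ have no common kernel at $o$. After renumbering, we may assume that those with $2\le i\le r+1$ are a basis of the cotangent space.

By \eqref{eqn:dominate}, we can take $\xi$ with $e\kappa(-\log|\tau(o)|+C)<\xi<\min_i\xi_i$. We set $t_i^*=\xi/\xi_i$ for $i\le r+1$, and $t^*_i=\xi/(2\xi_i)$ for $i>r+1$. For real $t$ close to $t^*$, the functions
\[
 \zeta_i=t_{i+1}z_{i+1}-t_1z_1\qquad(1\le i\le r)
\]
are holomorphic coordinates near $o$. For $t=t^*$, their real parts vanish at $o$. By the implicit function theorem, for $t$ close to $t^*$ their real parts vanish simultaneously at a point $o'$ close to $o$. We choose such a $t$ with rational entries. Then Lemma~\ref{lem:bottcher} gives
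\[
 eG^t=t_1\re z_1+\max\{0,\re\zeta_1,\ldots,\re\zeta_r\}>0\quad\text{near $o'$.}
\]
The first term is pluriharmonic. The second is the pull-back of $\log^+\Vert\cdot\Vert$ under the local isomorphism $(\exp\zeta_1,\ldots,\exp\zeta_r)$, which sends $o'$ into the unit torus of $\CC^r$. The support of $(dd^c\log^+\Vert\cdot\Vert)^r$ is the unit torus. Hence $o'$ is in the support of $(dd^cG^t)^r$, contrary to Proposition~\ref{prop:zero}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
We take a small ball in $\Omega\setminus E$ with coordinates $\zeta$. Let $T(\zeta)\subseteq\CC^p$ be the image of $dz_\zeta$, which has dimension $r$. The function
\[
 \bigl(z(\zeta)+\overline{z(\zeta')}\bigr)\wedge\partial_1z(\zeta)\wedge\cdots\wedge\partial_rz(\zeta)
\]
is holomorphic in $\zeta$ and antiholomorphic in $\zeta'$. It vanishes for $\zeta'=\zeta$ by Lemma~\ref{lem:radial}, so it vanishes identically. Let $T$ be the complex span of all the differences $z(\zeta')-z(\zeta'')$, and $\overline T$ its complex conjugate. We obtain $\overline T\subseteq T(\zeta)\subseteq T$, and so $T(\zeta)=T$ for all $\zeta$. Hence the space
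\[
 \mathcal R=\left\{m\in\CC^p\ \middle|\ \textstyle\sum_im_i\,dz_i=0\text{ on }\Omega\setminus E\right\}
\]
has dimension $p-r$.

Taking the residue along $E$, and then restricting to $E$, we see that every $m\in\mathcal R$ satisfies
\[
 \textstyle\sum_im_i=0\quad\text{and}\quad\sum_im_i\,d\log(\bar u_i/\bar u_1)=0 .
\]
The solutions of these equations form the space $\Lambda\otimes\CC$. Indeed, by taking residues, the second equation implies $\sum_im_i\operatorname{div}(\bar u_i/\bar u_1)=0$ on a resolution of $E$. Together with the first equation, this is a linear system over $\ZZ$ whose integer solutions form $\Lambda$. As the image of $\bar u$ has dimension $r-1$, the rank of $\Lambda$ is at most $p-r$. Therefore $\mathcal R=\Lambda\otimes\CC$, and the rank is $p-r$.

For $m\in\Lambda$, the function $\Phi^m$ is thus constant on $\Omega$. Its value is $\bar u^m$, which is a root of unity by Proposition~\ref{prop:zero}(2). So $\Lambda'=\{m\in\Lambda\mid\Phi^m=1\}$ has finite index, and \eqref{eqn:bottcher} gives \eqref{eqn:relation}.
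\end{proof}

\section{Algebraization along a boundary divisor}\label{sec:algebra}
We keep the notation of \S\ref{sec:green}, and we put $\mathcal P=\Qbar[x,y]$ and $\sigma=u_1\cdots u_p$. Let $W\subseteq\Aff^{2N}$ be a subvariety with ideal $\mathfrak b$. Let $\ini(\mathfrak b)$ be the ideal spanned by the top homogeneous parts $\ini(\beta)$ of the elements $\beta\in\mathfrak b$, for our weighted grading. We write $\Cone(W)$ for its zero set, which has the same dimension as $W$.

\begin{Theorem}\label{thm:algebraize}
Suppose that $\bigcup_{n\ge0}\varphi_n(V)$ is a Zariski dense subset of $W$. Let $\mathcal M\subset\ZZ^p$ be a finite set of vectors $m$ that satisfy $\sum_im_i=0$ and \eqref{eqn:relation}. Then $\Cone(W)$ has an irreducible component of dimension $\dim W$ on which $\sigma$ is not identically zero and $u^m=1$ for all $m\in\mathcal M$.
\end{Theorem}

We first rewrite \eqref{eqn:relation} as a single formal identity with controlled denominators. Let $\widehat{\mathcal S}$ be the ring of formal series $\sum_{j\le j_0}h_j$, where $h_j\in\mathcal P[\sigma^{-1}]$ is homogeneous of degree $j$. By \eqref{eqn:ord}, composition with $\varphi_n$ extends to a continuous homomorphism $\ev_n$ from $\widehat{\mathcal S}$ to the completion of $\Qbar(V)$ at $E$. It sends a series of degree at most $j$ to an element of order at least $-jq^n$.

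\begin{Lemma}\label{lem:formal}
There is an integer $c\ge0$ with the following property. For each $m\in\mathcal M$, there is a series $\psi_m=\sum_{i\ge0}\psi_{m,i}$, with $\psi_{m,i}$ homogeneous of degree $-i$, such that
\[
 \psi_{m,0}=u^m-1,\qquad\sigma^{c+qi}\psi_{m,i}\in\mathcal P,\qquad\ev_n(\psi_m)=0\quad\text{for all $n\ge0$.}
\]
\end{Lemma}

\begin{proof}
Let $\mathcal U$ be the set of series $1+\sum_{i\ge1}h_{-i}$ with $\sigma^{qi}h_{-i}\in\mathcal P$ for all $i$. It is a group, closed under limits and under rational powers given by the binomial series.

We claim that $(u_i\circ F^j)/u_i^{q^j}\in\mathcal U$ for all $j\ge0$. Suppose that this holds for $j$. The homogeneous parts of $(R_i\circ F^j)/u_i^{q^{j+1}}$ have degree at most $-q^j$, and their denominators divide $\sigma^{q\cdot q^j}$. Hence
\[
 \chi_{i,j}:=\frac{u_i\circ F^{j+1}}{(u_i\circ F^j)^q}=1+\frac{R_i\circ F^j}{(u_i\circ F^j)^q}
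\]
lies in $\mathcal U$, and $\chi_{i,j}-1$ has degree at most $-q^j$. This gives the claim for $j+1$.

We set $\widehat\Phi_i=u_i\prod_{j\ge0}\chi_{i,j}^{1/q^{j+1}}\in u_i\,\mathcal U$ and $\psi_m=\widehat\Phi^m-1$. The first two properties hold if $c\ge|m_i|$ for all $m$ and $i$. For every $j$, the series $(\widehat\Phi^m)^{q^j}-u^m\circ F^j$ has degree at most $-q^j$. So by \eqref{eqn:relation}, the element $\alpha=\ev_n(\widehat\Phi^m)$ satisfies $\ord_E(\alpha^{q^j}-1)\ge q^{n+j}$. Taking $j=0$, we get $\ord_E(\alpha-1)>0$. As the residue characteristic is zero, it follows that $\ord_E(\alpha-1)=\ord_E(\alpha^{q^j}-1)$ for all $j$. Hence $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraize}]
Put $\nu=\dim W$. Let $\mathfrak a$ be the intersection with $\mathcal P$ of the ideal of $\mathcal P[\sigma^{-1}]$ generated by $\ini(\mathfrak b)$ and the $u^m-1$ for $m\in\mathcal M$. It is a homogeneous ideal. If the assertion fails, then $\mathcal P/\mathfrak a$ has dimension at most $\nu-1$. We will deduce that some polynomial outside $\mathfrak b$ vanishes on every $\varphi_n(V)$, which is a contradiction.

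Since $\mathfrak a$ is finitely generated, there is $c'\ge0$ with
\[
 \sigma^{c'}\mathfrak a\subseteq\ini(\mathfrak b)+\sum_{m\in\mathcal M}\sigma^c(u^m-1)\mathcal P .
\]
Let $D$ be a large integer. For $j\le D$, we put $a_j=(c'+q)(D-j)$ and $b_j=j+pe\,a_j$. The elements of $\sigma^{-a_j}\mathcal P_{b_j}$ are homogeneous of degree $j$. Let $\mathcal S_j\subset\widehat{\mathcal S}$ be the space of series $\sum_{i\le j}h_i$ with $h_i\in\sigma^{-a_i}\mathcal P_{b_i}$. Then $\mathcal S_D$ contains $\mathcal P_{\le D}$. Let $\mathcal K$ be the subspace of $\mathcal S_D$ on which all the $\ev_n$ vanish. Let $\mathcal N_j$ be a complement of $\mathfrak a_{b_j}$ in $\mathcal P_{b_j}$. We claim that
\begin{equation}\label{eqn:division}
 \mathcal S_j\subseteq\sigma^{-a_j}\mathcal N_j+\mathcal S_{j-1}+\mathcal K .
\end{equation}

To see this, let $h\in\mathfrak a_{b_j}$. We write $\sigma^{c'}h=\ini(\beta)+\sum_m\sigma^c(u^m-1)h_m$, with $\beta\in\mathfrak b$ and $h_m\in\mathcal P$, all the non-zero terms being homogeneous of the same degree. The series
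\[
 h'=\sigma^{-a_j-c'}\Bigl(\beta+\sum_m\sigma^c\psi_mh_m\Bigr)
\]
is killed by every $\ev_n$. Its part of degree $j$ is $\sigma^{-a_j}h$. For $i\ge1$, its part of degree $j-i$ has denominator dividing $\sigma^{a_j+c'+qi}$ by Lemma~\ref{lem:formal}, and $a_j+c'+qi\le a_{j-i}$. Thus $h'\in\mathcal K$ and $\sigma^{-a_j}h-h'\in\mathcal S_{j-1}$. This proves \eqref{eqn:division}.

If $P\in\mathcal P_{\le D}$ and $P\circ\varphi_n\ne0$, then $\operatorname{div}(P\circ\varphi_n)+Dq^{k+n}H_0$ is effective on a fixed model containing $E$. Intersecting with the $(r-1)$-st power of an ample class, we find an integer $C_0$, independent of $P$, $D$ and $n$, with
\begin{equation}\label{eqn:liouville}
 \ord_E(P\circ\varphi_n)<C_0Dq^n .
\end{equation}
By \eqref{eqn:division}, the dimension of $\mathcal S_D/(\mathcal S_{-C_0D}+\mathcal K)$ is at most $\sum_{-C_0D<j\le D}\dim(\mathcal P/\mathfrak a)_{b_j}$. The $b_j$ in this sum are distinct and of size $O(D)$, so the sum is $O(D^{\nu-1})$. On the other hand, the dimension of $\mathcal P_{\le D}/(\mathfrak b\cap\mathcal P_{\le D})$ is at least a positive multiple of $D^\nu$. So for large $D$, there is $P\in\mathcal P_{\le D}\setminus\mathfrak b$ that lies in $\mathcal S_{-C_0D}+\mathcal K$. Then $\ord_E(P\circ\varphi_n)\ge C_0Dq^n$ for all $n$, and \eqref{eqn:liouville} gives $P\circ\varphi_n=0$ for all $n$.
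\end{proof}

\section{Small subvarieties of regular polynomial automorphisms}\label{sec:small}
In this section, $f$ is a regular polynomial automorphism over a number field that is monomial at infinity. For a subvariety $V$ of dimension $r$, let $Y$ be the smallest $f$-periodic subvariety containing $V$, and let $W$ be the smallest $F$-periodic subvariety containing $\Delta(V)$. If $d=d_-$, then $F$ is an iterate of $f\times f^{-1}$, so this agrees with the introduction. We have $W\subseteq Y\times Y$. The closures of the two projections of $W$ are periodic and contain $V$, so both equal $Y$.

We choose $(a,b)$ so that $F(W)=W$. For any $k$, the closure of $\bigcup_{n\ge k}F^n(\Delta(V))$ is mapped into itself by the automorphism $F$, hence onto itself. So it contains $\Delta(V)$, its components are periodic, and it equals $W$. Thus $W$ satisfies the density assumption of Theorem~\ref{thm:algebraize}.

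\begin{Theorem}\label{thm:main}
If $V$ is small and not periodic, then $W\ne Y\times Y$ and $d=d_-$.
\end{Theorem}

\begin{proof}
A small point is periodic, so $r\ge1$. By Lemma~\ref{lem:northcott} and Proposition~\ref{prop:degree}(2), $V$ has a wall $E$. It is toric by Lemma~\ref{lem:toric}(1). Let $\Lambda'$ be the group of rank $p-r$ given by Theorem~\ref{thm:relation}.

We claim that some $m\in\Lambda'$ has $\sum_{i\in J_+}m_i\ne0$. The characters in $\Lambda'$ cut out a subgroup of dimension $r-1$ in the torus of $\PP^{p-1}$, and the image of $\bar u$ lies generically in a coset of it. If the claim fails, this subgroup contains the one-parameter group that scales the coordinates in $J_+$. Then the image of the coset in $\PP^{\#J_+-1}\times\PP^{\#J_--1}$ has dimension less than $r-1$, contrary to Lemma~\ref{lem:toric}(1).

We apply Theorem~\ref{thm:algebraize} with $\mathcal M=\{m\}$, and get a component $Z$ of $\Cone(W)$ of dimension $\dim W$ on which $u^m=1$. Suppose that $W=Y\times Y$. Let $C_Y\subseteq\Aff^N$ be the cone over $\overline Y\cap H_\infty$, so that $\dim C_Y=\dim Y$ and $\Cone(W)\subseteq C_Y\times C_Y$. Then $Z$ is a component of $C_Y\times C_Y$. So it is stable under $(x,y)\mapsto(\lambda x,y)$ for all $\lambda\neq0$. By the claim, this map multiplies $u^m$ by a non-zero power of $\lambda$, which is absurd. Hence $W\ne Y\times Y$, and Proposition~\ref{prop:product} gives $d=d_-$.
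\end{proof}

\begin{Theorem}\label{thm:mirror}
Suppose that $d=d_-$ and $r\ge1$.
\begin{enumerate}
\item We have $\dim W\ge2r$. If equality holds, then $V$ is small and is an irreducible component of $\Delta^{-1}(W)$.
\item If $V$ is small and non-degenerate at infinity, then $\dim W=2r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Here $F=f^a\times f^{-a}$ is a regular automorphism of $\Aff^{2N}$, and both $F$ and $F^{-1}$ have degree $q$. The cones over their sets of indeterminacy $I_+(F)$ and $I_-(F)$ are $C_+\times C_-$ and $C_-\times C_+$. By Lemma~\ref{lem:periodic} applied to $F$, the dimension of $W$ is an even number $2\nu$, and
\begin{equation}\label{eqn:half}
 \dim(\overline W\cap I_\pm(F))\le\nu-1 .
\end{equation}

(1) By \eqref{eqn:half}, there is a linear map $\pi:\Aff^{2N}\to\Aff^\nu$ whose components have no common zero on $\overline W\cap I_-(F)$. The Nullstellensatz gives
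\[
 q\log^+\Vert w\Vert_v\le\max\{q\log^+\Vert\pi(w)\Vert_v,\ \log^+\Vert F^{-1}(w)\Vert_v\}+O_v(1)\qquad(w\in W).
\]
Put $\widetilde G_v=\max\{G_v^+,G_v^-\}$. By \eqref{eqn:green}, we have $\log^+\Vert F^n\circ\Delta\Vert_v=q^n\widetilde G_v+O_v(1)$, uniformly in $n\ge0$. We set $\pi_n=\pi\circ F^n\circ\Delta$. Taking $w=F^n(x,x)$, we get
\begin{equation}\label{eqn:proper}
 q^n\widetilde G_v\le\log^+\Vert\pi_n\Vert_v+O_v(1)\quad\text{on $\Delta^{-1}(W)$, uniformly in $n\ge1$.}
\end{equation}
At a complex place, this shows that the fibers of $\pi_n$ on $\Delta^{-1}(W)$ are bounded, hence finite. So $r\le\dim\Delta^{-1}(W)\le\nu$.

If $r=\nu$, then $V$ is a component of $\Delta^{-1}(W)$ and $\pi_n|_V$ is dominant. Thus the points of $V$ at which all the coordinates of $\pi_n$ are roots of unity are Zariski dense. Summing \eqref{eqn:proper} over all places, we see that they satisfy $\hh=O(q^{-n})$. Hence $V$ is small.

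(2) We take $E$ as in Lemma~\ref{lem:toric}(2). Since $\omega_+=\omega_-$, the set $\Cone(W)$ is the cone over the part of $\overline W$ at infinity. We apply Theorem~\ref{thm:algebraize} to a basis of the group $\Lambda'$ of Theorem~\ref{thm:relation}. We get a component $Z$ of $\Cone(W)$ of dimension $2\nu$ whose image under $u=(u_1,\ldots,u_p)$ has dimension at most $r$. So the fiber $Z\cap u^{-1}(0)$, which contains the origin, has dimension at least $2\nu-r$. As all the forms $U_i^\pm$ are dominant, we have $u^{-1}(0)=C_+\times C_-$. By \eqref{eqn:half}, the fiber has dimension at most $\nu$. Hence $\nu\le r$, and we conclude by (1).
\end{proof}

\begin{Remark}
The proof of Theorem~\ref{thm:mirror}(1) does not use that $f$ is monomial at infinity.
\end{Remark}

\begin{Corollary}\label{cor:uniform}
Suppose that $d\ne d_-$.
\begin{enumerate}
\item For every Zariski closed set $X\subseteq\Aff^N$, there are $\varepsilon>0$ and finitely many periodic subvarieties of $X$ that together contain all $x\in X(\Qbar)$ with $\hh(x)\le\varepsilon$.
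\item Suppose that $\gcd(s,N)=1$. For every $D\ge1$, there are $\varepsilon>0$ and $B$ such that every hypersurface of degree at most $D$ contains at most $B$ algebraic points with $\hh\le\varepsilon$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The Zariski closure of $\{x\in X(\Qbar)\mid\hh(x)\le\varepsilon\}$ does not depend on $\varepsilon$ once $\varepsilon$ is small enough. Its components are then small, so they are periodic by Theorem~\ref{thm:main}.

(2) We write $f_n$ for the product of $n$ copies of $f$. We first show by induction on $n\geq0$ that, for a proper closed $f_n$-invariant set $X\subset(\Aff^N)^n$, the sets $\Sigma\subset\Aff^N(\Qbar)$ with $\Sigma^n\subseteq X$ have bounded cardinality. For $n=0$ there are no such sets. For $n\geq1$, let $X'$ be the set of $z\in(\Aff^N)^{n-1}$ for which the fiber $X_z$ is all of $\Aff^N$. It is proper, closed and invariant. If $\Sigma^{n-1}\subseteq X'$, we use the induction hypothesis. Otherwise, $\Sigma\subseteq X_z\ne\Aff^N$ for some $z$. The number and the degrees of the components of the fibers of $X$ are bounded, and $f$ maps fibers to fibers. So Lemma~\ref{lem:periodic} applies to any component $V$ of $X_z$ of dimension $r\ge1$, and gives $s(V)/r=s/N$. This is impossible, since $r<N$ and $\gcd(s,N)=1$. Thus $X_z$ is finite, of bounded cardinality.

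Now let $n=\binom{N+D}{N}$. The $n$-tuples of points that lie on a hypersurface of degree at most $D$ form a proper closed subset of $(\Aff^N)^n$, defined by a determinant. The map $f_n$ is regular and monomial at infinity, with the same $d$ and $d_-$. Its canonical height is at most the sum of the canonical heights of the coordinates. By (1) applied to $f_n$, there are $\varepsilon>0$ and a proper closed invariant set $X$ that contains every such tuple whose coordinates satisfy $\hh\le\varepsilon$. We conclude by the previous paragraph.
\end{proof}

\begin{Corollary}\label{cor:mult}
Suppose that $V$ is not periodic and that periodic points are Zariski dense in $V$. Then there are $x\in V$, $n\ge1$ and $\lambda\in\Qbar^{\times}$ such that $f^n(x)=x$ and both $\lambda$ and $\lambda^{-1}$ are eigenvalues of the derivative of $f^n$ at $x$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we have $d=d_-$ and $W\ne Y\times Y$. Let $W^\circ$ be the set of smooth points of $W$ at which both projections are submersions to the smooth locus of $Y$. It is a non-empty $F$-invariant open set. By the minimality of $W$, it meets $\Delta(V)$. So there is a periodic point $x\in V$ with $(x,x)\in W^\circ$. Let $n$ be a multiple of $a$ with $f^n(x)=x$, and let $g$ be the derivative of $f^n$ on $T_xY$.

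The conormal space of $W$ in $Y\times Y$ at $(x,x)$ is non-zero and is invariant under the transpose of $g\oplus g^{-1}$. Let $(\alpha,\beta)$ be an eigenvector in it, with eigenvalue $\lambda$. Since both projections are submersions, neither $\alpha$ nor $\beta$ is zero. Hence $\lambda$ is an eigenvalue of both $g$ and $g^{-1}$.
\end{proof}

\end{document}
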